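\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LRO}{\mathrm{LR}_\Omega}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}{\operatorname{row}}

\begin{document}

\title[Linear repetitivity for convex shapes]{Linear repetitivity for convex shapes\\ and the Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haynes, Koivusalo, and Walton strengthened linear repetitivity by asking that patches of many different shapes recur in regions of comparable volume. They conjectured that, for $d\ge 2$, no cubical or canonical cut and project set in $\R^d$ has this property for all convex shapes of inradius at least $1/2$. We prove the conjecture by classifying all Delone sets with the property. When patches are sought in balls, these are the ideal crystals. When patches are sought in dilates of their own shape, they are the linearly repetitive sets with $d-1$ independent periods. For aligned rectangles, we extend the known equivalence with the failure of the Littlewood conjecture to all convex, polytopal, and smooth windows. We also show that, if the rectangles are not tied to the coordinates of the lattice, then aperiodic examples exist unconditionally in every dimension.
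\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statements of results}

A {\bf Delone set} is a uniformly discrete and relatively dense set $Y\subseteq\R^d$. A {\bf period} of $Y$ is a vector $z$ with $Y+z=Y$. The set is {\bf aperiodic} if its only period is $0$, and it is an {\bf ideal crystal} if it has $d$ linearly independent periods. By a {\bf shape} we mean a bounded convex set $\Omega$ containing the origin. The {\bf patch} of shape $\Omega$ at $y\in Y$ is
\[P(y,\Omega)=(Y-y)\cap\Omega,\]
and it {\bf occurs} in a region if that region contains a point $y'\in Y$ with $P(y',\Omega)=P(y,\Omega)$. Following Lagarias and Pleasants \cite{LP}, $Y$ is {\bf linearly repetitive (LR)} if, for some $C$ and all $r\ge1$, each patch whose shape is the ball of radius $r$ about $0$ occurs in each ball of radius $Cr$.

Haynes, Koivusalo, and Walton \cite{HKW} proposed two ways of asking for more. Given a collection $\mc A$ of shapes, $Y$ is {\bf LR with respect to $\mc A$} if there is a constant $C$ such that each patch of any shape $\Omega\in\mc A$ occurs in all balls of volume $C|\Omega|$. It is {\bf $\LRO$ with respect to $\mc A$} if the same holds with the balls replaced by the translates of $C\Omega$. They considered three collections of shapes:
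\begin{itemize}
\item $\mc C_d$, the polytopes with integer vertices and non-empty interior,
\item $\mc C_d'$, the shapes of inradius at least $1/2$,
\item $\mc R_d$, the members of $\mc C_d$ which are {\bf aligned boxes}, that is, products of intervals.
\end{itemize}
For $d\ge2$ they proved that no aperiodic cut and project set with a cubical window is LR or $\LRO$ with respect to $\mc C_d$ \cite[Theorems 1.1 and 1.4]{HKW}. Their arguments use extremely thin polytopes. They left the corresponding statement for $\mc C_d'$, with cubical or canonical windows, as a conjecture \cite[Conjecture 8.1]{HKW}.

Our first two theorems answer these questions for arbitrary Delone sets, with no cut and project structure assumed. For LR the obstruction remains even if the balls are allowed to be much larger.

\begin{theorem}\label{thm.LR}
For $d\ge2$ and a Delone set $Y\subseteq\R^d$, the following are equivalent:
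\begin{itemize}
\item[(i)] $Y$ is $\mathrm{LR}$ with respect to $\mc C_d'$.
\item[(ii)] $Y$ is $\mathrm{LR}$ with respect to $\mc C_d$.
\item[(iii)] There is a function $f(t)=o(t^{\sqrt d})$, as $t\to\infty$, such that each patch of any shape $\Omega\in\mc C_d\cap\mc C_d'$ occurs in all balls of volume $f(|\Omega|)$.
\item[(iv)] $Y$ is an ideal crystal.
\end{itemize}
\end{theorem}

The problem for $\LRO$ is harder, and its answer is different: one direction of aperiodicity is possible, but two are not. This is our main result.

\begin{theorem}\label{thm.LRO}
For $d\ge 2$, a Delone set $Y\subseteq\R^d$ is $\LRO$ with respect to $\mc C_d'$ if and only if it is $\mathrm{LR}$ and has $d-1$ linearly independent periods. These conditions are also necessary for $Y$ to be $\LRO$ with respect to $\mc C_d$, or even $\mc C_d\cap\mc C_d'$.
\end{theorem}

\begin{corollary}\label{cor.Conj}
For $d\ge2$, no aperiodic Delone set in $\R^d$ is $\mathrm{LR}$ or $\LRO$ with respect to $\mc C_d$ or $\mc C_d'$. In particular, \cite[Conjecture 8.1]{HKW} is true.
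\end{corollary}

Thus the corollary covers cut and project sets with any window, as well as substitution point sets. The proofs use no Diophantine approximation. In spirit these results resemble the theorem of Solan, Solomon, and Weiss \cite{SSW}, that no set meets all convex sets of volume one in a positive and bounded number of points, although we do not use their result or their method.

Next we turn to $\mc R_d$. By \cite[Theorems 1.2 and 1.8]{HKW}, a cubical or canonical $k$ to $d$ cut and project set which is LR with respect to $\mc R_d$ exists precisely when $k=d+1$ and there are real numbers $\alpha_1,\ldots,\alpha_d$ with
\begin{equation}\label{eqn.LC}
\liminf_{n\to\infty}n\|n\alpha_1\|\cdots\|n\alpha_d\|>0.
\end{equation}
For $d=2$ this would be a counterexample to the Littlewood conjecture. Two restrictions enter that result. The window is of a special form, and the boxes are aligned with $d$ of the coordinates of the lattice $\Z^k$. We remove the second restriction and greatly weaken the first.

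Our cut and project sets are defined by a lattice $\Gamma\subseteq\R^d\times\R^{k-d}$ and a window $\mc W\subseteq\R^{k-d}$ (see Section \ref{sec.CP}). For $\gamma\in\Gamma$ we write
\[\gamma=(\og,\gamma^*),\qquad H(\gamma)=(1+|\og_1|)\cdots(1+|\og_d|).\]
We call $\mc W$ {\bf tame} if, near at least one of its boundary points, it is the region on one side of the graph of a convex function. All convex windows and all finite unions of convex polytopes are tame. So is any window with $C^2$ boundary, as one sees at a point farthest from the origin.

\begin{theorem}\label{thm.Boxes}
Let $Y$ be an aperiodic $k$ to $d$ cut and project set with a tame window $\mc W$. If $Y$ is $\mathrm{LR}$ with respect to $\mc R_d$, then $k=d+1$ and
\begin{equation}\label{eqn.Hom}
\inf_{\gamma\in\Gamma\setminus\{0\}}H(\gamma)|\gamma^*|>0.
\end{equation}
If $k=d+1$ and $\mc W$ is a finite union of non-degenerate intervals with disjoint closures, then $Y$ is $\mathrm{LR}$ with respect to $\mc R_d$ if and only if
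\begin{equation}\label{eqn.Inhom}
\inf\left\{H(\gamma)|\gamma^*+a-b|~:~\gamma\in\Gamma,~a,b\in\partial\mc W,~\gamma^*\ne b-a\right\}>0.
\end{equation}
In that case there is a constant $C$ such that each patch of any shape $\Omega\in\mc R_d$ occurs in every aligned box with sides at least $C$ and volume at least $C|\Omega|$. In particular $Y$ is also $\LRO$ with respect to $\mc R_d$.
\end{theorem}

This is a complete characterization for convex and for polytopal windows. Classical linear repetitivity was characterized for cubical windows in \cite{HKWchar}, for weakly homogeneous convex polytopes by Koivusalo and Walton \cite{KW}, and for all polytopal windows by Walton \cite{W}. Condition \eqref{eqn.Inhom} is a multiplicative counterpart of the inhomogeneous Diophantine condition in \cite{W}.

In the coordinates of \cite{HKW}, Theorem \ref{thm.Boxes} shows that no tame window avoids the Littlewood conjecture.

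\begin{corollary}\label{cor.LC}
Let the physical space be a graph $\{(x,L(x)):x\in\R^d\}\subseteq\R^k$, with coordinate $x$, and let the lattice be $\Z^k$. If an aperiodic cut and project set with a tame window is $\mathrm{LR}$ with respect to $\mc R_d$, then $k=d+1$ and the coefficients $\alpha_1,\ldots,\alpha_d$ of $L$ satisfy \eqref{eqn.LC}. Conversely, any such coefficients give rise to an example.
\end{corollary}

In other coordinates the obstruction disappears.

\begin{corollary}\label{cor.Fields}
Let $\sigma_1,\ldots,\sigma_{d+1}$ be the embeddings of a totally real number field of degree $d+1\ge2$, let $\mc O$ be its ring of integers, and let $s\in\R\setminus\sigma_{d+1}(\mc O)$. Then
\[Y=\left\{(\sigma_1(x),\ldots,\sigma_d(x)):x\in\mc O,~s\le\sigma_{d+1}(x)<s+1\right\}\]
is aperiodic, and it is both $\mathrm{LR}$ and $\LRO$ with respect to $\mc R_d$.
\end{corollary}

These lattices are a classical source of point sets which are well distributed in aligned boxes (see \cite{GL,SSW}). The corollary shows that Corollary \ref{cor.Conj} fails, in every dimension, if convex shapes are replaced by aligned boxes.

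Section \ref{sec.Prelim} contains definitions and general lemmas. Theorems \ref{thm.LR} and \ref{thm.LRO} are proved in Sections \ref{sec.LR} and \ref{sec.LRO}, and Corollary \ref{cor.Conj} is immediate from them. Theorem \ref{thm.Boxes} is proved in Section \ref{sec.Boxes} and its corollaries in Section \ref{sec.Cors}. Section \ref{sec.Open} describes what our methods leave open.

\subsection{Notation}
We write $|x|$ for the sup norm of a vector, $|\Omega|$ for the volume of a set, and $\|x\|$ for the distance from a real number to $\Z$. Cubes are closed and aligned, the {\bf radius} of a cube is half of its side length, and $Q(u,r)$ is the cube with center $u$ and radius $r$. A {\bf body} is a compact convex set with non-empty interior which is symmetric about the origin. The symbols $\ll,\gg,\asymp$ have their usual meanings. Numbered statements from \cite{HKW} refer to the arXiv version.

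\section{Preliminary results}\label{sec.Prelim}

\subsection{Cut and project sets}\label{sec.CP}
Put $m=k-d\ge1$. Let $\Gamma\subseteq\R^d\times\R^m$ be a lattice for which $\gamma\mapsto\og$ is injective and $\Gamma^*=\{\gamma^*:\gamma\in\Gamma\}$ is dense. For $U\subseteq\R^m$ put
\[Y(U)=\{\og:\gamma\in\Gamma,~\gamma^*\in U\}.\]
This set is uniformly discrete if $U$ is bounded, and relatively dense if $U$ has non-empty interior (see \cite[Chapter 7]{BG}). A {\bf window} is a bounded set $\mc W$ with non-empty interior which is in regular position, meaning that $\partial\mc W\cap\Gamma^*=\emptyset$. The corresponding {\bf $k$ to $d$ cut and project set} is $Y=Y(\mc W)$.

For $y=\og\in Y$ we call $\gamma$ the lift of $y$, and we write $y^*=\gamma^*$. For $y\in Y$ and any $\gamma\in\Gamma$,
\[y+\og\in Y\quad\text{if and only if}\quad y^*+\gamma^*\in\mc W.\]
Since $\mc W$ is bounded, the periods of $Y$ are the vectors $\og$ with $\gamma^*=0$.

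A point $p\in\partial\mc W$ is {\bf tame} if there are linear coordinates $(x,s)\in\R^{m-1}\times\R$ and a convex function $f$ such that, near $p$ and away from the graph of $f$, the window coincides with $\{s>f(x)\}$ or with $\{s<f(x)\}$. For $m=1$ this says that $\mc W$ is a half-line near $p$. A window is tame if it has a tame point.

In \cite{HKW} the lattice is $\Z^k$, the physical space is a graph over the first $d$ coordinates, and a point $y'$ is included in the patch at $y$ when the first $d$ coordinates of the difference of the lifts lie in $\Omega$. That vector is within a bounded distance of $y'-y$. Hence a patch of shape $\Omega$ in either sense is determined by the patch in the other sense of any shape containing a fixed neighborhood of $\Omega$. If $\Omega$ belongs to $\mc C_d'$, $\mc C_d\cap\mc C_d'$, or $\mc R_d$, then such a shape can be found in the same collection, inside a translate of a bounded dilate of $\Omega$. The two conventions therefore give the same notions of LR and $\LRO$ for these three collections, and these are the only ones from which our proofs draw conclusions.

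We need the standard fact that large patches locate points in the window.

\begin{lemma}\label{lem.Locate}
For every $\eta>0$ there is an $R$ such that $|y^*-y'^*|<\eta$ whenever $y,y'\in Y$ have the same patch of shape $[-R,R]^d$.
\end{lemma}
\begin{proof}
Otherwise there are points $y_n,y_n'$ with the same patch of shape $[-n,n]^d$, for which $y_n^*\to w$ and $y_n'^*\to w'\ne w$. Let $K$ be the closure of the interior of $\mc W$. If $w+\gamma^*$ is interior to $\mc W$, then for large $n$ we have $y_n+\og\in Y$, so $y_n'+\og\in Y$, and so $y_n'^*+\gamma^*\in K$ by regularity. Thus $w'+\gamma^*\in K$. Since $\Gamma^*$ is dense, $K+(w'-w)\subseteq K$. This is impossible for a non-empty compact set.
\end{proof}

\subsection{Diophantine approximation and transference}
The next two lemmas are used only for the results about $\mc R_d$. The first is a consequence of Mahler's transference principle \cite{M}, recorded in \cite[Lemma 2.1]{HKW}.

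\begin{lemma}\label{lem.Mahler}
Real numbers $\alpha_1,\ldots,\alpha_d$ satisfy \eqref{eqn.LC} if and only if
\[\inf_{n\in\Z^d\setminus\{0\}}\|n_1\alpha_1+\cdots+n_d\alpha_d\|\prod_{i=1}^d(1+|n_i|)>0.\]
\end{lemma}

\begin{lemma}\label{lem.Cover}
For any lattice $\Gamma\subseteq\R^k$ and $c>0$ there is a $\mu>0$ with the following property. If a body $K$ has volume $c$ and contains no non-zero point of $\Gamma$, then every translate of $\mu K$ meets $\Gamma$.
\end{lemma}
\begin{proof}
By Minkowski's second theorem (see \cite{GL}), the product of the successive minima of $K$ is at most $\nu=2^k\operatorname{covol}(\Gamma)/c$. Each is at least $1$, so $\nu K$ contains $k$ independent lattice vectors. The parallelotope which they span lies in $k\nu K$, and we may take $\mu=k\nu$.
\end{proof}

\subsection{Patterns and returns}
Let $Y\subseteq\R^d$ be any Delone set. For $z\in\R^d$, let $D_z$ be the set of points $x$ for which exactly one of $x$ and $x+z$ lies in $Y$. This set is locally finite, and it is empty if and only if $z$ is a period. We say that $z$ {\bf returns} a set $S$ if $S\cap D_z=\emptyset$. In other words, translation by $z$ carries $Y\cap S$ onto $Y\cap(S+z)$.

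Two observations will be used constantly. First, any two of the statements
\begin{equation}\label{eqn.Rule}
z\text{ returns }S,\qquad z'\text{ returns }S+z,\qquad z+z'\text{ returns }S
\end{equation}
imply the third. Second, if $z$ returns a set containing $x$ and $x+v$, then
\begin{equation}\label{eqn.Transport}
x\in D_v\quad\text{if and only if}\quad x+z\in D_v.
\end{equation}

Given $C\ge 1$, call a body $\Omega$ {\bf good} if, for all $x,x'\in\R^d$, there is a vector $z$ which returns $x+\Omega$ and satisfies $x+z\in x'+C\Omega$. This notion is preserved by translations of $Y$ and by linear changes of coordinates. Choose $R_0$ so that every cube of radius $R_0$ meets $Y$.

\begin{lemma}\label{lem.Good}
For each body $\Omega\supseteq[-1,1]^d$ there is a shape $\Omega'\in\mc C_d\cap\mc C_d'$, with $\Omega\subseteq\Omega'\subseteq(2+R_0)\Omega$, which has the following property. For every $x\in\R^d$ there is a $y\in Y$ such that, whenever $P(y',\Omega')=P(y,\Omega')$, the vector $y'-y$ returns $x+\Omega$ and moves $x$ into $Q(y',R_0)$.

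Consequently, if $Y$ is $\LRO$ with respect to $\mc C_d\cap\mc C_d'$, then there is a $C\ge1$ for which all bodies containing $[-1,1]^d$ are good.
\end{lemma}
\begin{proof}
Let $\Omega'$ be the convex hull of the unit cubes with integer vertices which meet $(1+R_0)\Omega$, and choose $y\in Y\cap Q(x,R_0)$. Then $x+\Omega\subseteq y+\Omega'$, which gives the first assertion. If $C_0$ is the constant in the definition of $\LRO$, then $C=C_0(2+R_0)+R_0$ works in the second.
\end{proof}

For balls, the next lemma is the familiar repulsion property of linearly repetitive patterns (see Solomyak \cite{S}, Durand \cite{D}, and Lenz \cite{L}).

\begin{lemma}\label{lem.Repel}
If $\Omega$ is good and $v\in\Omega$ returns some translate of $C\Omega$, then $v$ is a period.
\end{lemma}
\begin{proof}
Suppose that $x\in D_v$. There is a vector $z$ which returns $x+\Omega$ and moves $x$ into the given translate of $C\Omega$. By \eqref{eqn.Transport} we have $x+z\in D_v$, a contradiction.
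\end{proof}

For $0<\theta\le1$ put $J(\theta)=\lfloor(1+8C/\theta)^d\rfloor$.

\begin{lemma}\label{lem.Color}
If $2\Omega$ is good, then $\R^d$ can be colored with at most $J(\theta)$ colors so that, whenever $x$ and $x'$ have the same color, some vector in $x'-x+\theta\Omega$ returns $x+\Omega$.
\end{lemma}
\begin{proof}
For each $x$ choose a vector $z_x$ which returns $x+2\Omega$, with $x+z_x\in2C\Omega$. In the norm with unit ball $\Omega$, take a maximal $\theta/2$-separated subset of $2C\Omega$. Comparing volumes shows that it has at most $J(\theta)$ points. Color $x$ by a point of this set nearest to $x+z_x$.

If $x$ and $x'$ have the same color, then $(x+z_x)-(x'+z_{x'})\in\theta\Omega$. Hence $x+z_x+\Omega$ lies in $x'+z_{x'}+2\Omega$, which is returned by $-z_{x'}$. By \eqref{eqn.Rule}, the vector $z_x-z_{x'}$ has the required properties.
\end{proof}

Finally we record a simple increment argument.

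\begin{lemma}\label{lem.Select}
Let $Q_0$ be a cube of radius $r_0$, let $0<\lambda<1$, and let $n\in\N$. Let $f$ be a function with values in $[0,n]$, defined on the subcubes of $Q_0$ of radius at least $\lambda^{n+1}r_0$. Then there is a subcube $Q$ of radius $r\ge\lambda^nr_0$ such that $f(Q')<f(Q)+1$ for all subcubes $Q'\subseteq Q$ of radius $\lambda r$.
\end{lemma}
\begin{proof}
Otherwise there is a chain $Q_0\supseteq\cdots\supseteq Q_{n+1}$ along which $f$ increases by at least $n+1$.
\end{proof}

\section{Proof of Theorem \ref{thm.LR}}\label{sec.LR}
In an ideal crystal, every patch occurs in every ball of a fixed radius. Since the volumes of the shapes in $\mc C_d$ and $\mc C_d'$ are bounded below, (iv) implies (i) and (ii). Each of these implies (iii), because $\sqrt d>1$.

Assume (iii). By Lemma \ref{lem.Good}, for bodies $\Omega\supseteq[-1,1]^d$ there are numbers
\[r(\Omega)=o\big(|\Omega|^{1/\sqrt d}\big),\qquad|\Omega|\to\infty,\]
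such that, for all $x$ and $x'$, some vector returns $x+\Omega$ and moves $x$ into $Q(x',r(\Omega))$.

Let $R$ be large, and apply this with $\Omega=[-R,R]^d$, $x=0$, and $x'=\frac12R^{\sqrt d}e_i$ for $1\le i\le d$. As $r(\Omega)=o(R^{\sqrt d})$, we obtain $d$ linearly independent vectors of norm at most $R^{\sqrt d}$ which return $[-R,R]^d$. Let $v$ be one of them. The tube
\[T=[-1,1]^d+\left\{sv/|v|:|s|\le R^{\sqrt d}\right\}\]
contains $v$ and has volume $\asymp R^{\sqrt d}$, so $r(T)=o(R)$. If there were a point $x\in D_v$, then some $z$ would return $x+T$ and move $x$ into $[-R,R]^d$. By \eqref{eqn.Transport} this cube would meet $D_v$, which it does not. So all $d$ vectors are periods, and (iv) holds.

\section{Proof of Theorem \ref{thm.LRO}}\label{sec.LRO}

\subsection{Sufficiency}
In this subsection distances are Euclidean. Suppose that $Y$ is LR and that $d-1$ of its periods span a hyperplane $V$. Let $\ell(x)$ be the signed distance from $x$ to $V$, and choose $D$ so that each point of $V$ is within distance $D$ of a period in $V$.

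Let $\Omega\in\mc C_d'$, and let $w\ge1$ be the length of the interval $\ell(\Omega)$. Every point of $\Omega$ differs by a period from a point of the ball of radius $w+D$ about $0$. So the patch on this ball determines the patch of shape $\Omega$. By LR there is a constant $C_1$, independent of $\Omega$, such that each patch of shape $\Omega$ occurs in every slab $\ell^{-1}(\ell(x+C_1\Omega))$. Adding a period, we find an occurrence within distance $D$ of $x+C_1\Omega$.

Now $\Omega$ contains a closed ball of radius $1/3$, with center $q$ say. Hence this occurrence lies in $x-3Dq+(C_1+3D)\Omega$. Since $x$ is arbitrary, $Y$ is $\LRO$ with respect to $\mc C_d'$.

\subsection{Necessity: constants and coordinates}
Suppose that $Y$ is $\LRO$ with respect to $\mc C_d\cap\mc C_d'$. Considering cubes shows that $Y$ is LR. We assume that the periods span a subspace of dimension at most $d-2$, and we derive a contradiction.

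The plan is as follows. We choose a vector $v$ which returns a large cube, and we regard its direction as horizontal. The first point of $D_v$ acts as a marker, and it forces thin horizontal rows to fall into boundedly many classes under almost vertical translations. In a smaller box, an almost vertical translation which returns a short piece of a row must then return a longer piece. It follows that any short vector which returns a slanted slab returns a full cube. The pigeonhole principle provides such a vector which is not a period, and this contradicts Lemma \ref{lem.Repel}.

Let $C$ be as in Lemma \ref{lem.Good}. Put
\[c=\frac1{6C},\qquad M=2C+2,\qquad J=J(c/M),\qquad J'=J\left(\frac1{20C}\right).\]
Let $N$ be the least multiple of $4$ with $N\ge20CJ'$, and put
\[K=4N,\qquad\eps=cK^{-J^2-1},\qquad\lambda=\tfrac12K^{-J-2}.\]
All of these numbers depend only on $C$ and $d$.

Choose linear coordinates in which all periods satisfy $x_1=x_2=0$. Bodies which contain a sufficiently large cube are still good. For large $R$ there is therefore a vector $v\in Q(2CRe_1,CR)$ which returns $[-R,R]^d$. It satisfies $CR\le v_1\le3CR$ and $|v|=v_1$. Introduce new coordinates $(t,u)\in\R\times\R^{d-1}$ by
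\[x=tv+v_1(0,u),\]
and in these coordinates write
\[B(a,b)=[-a,a]\times[-b,b]^{d-1}.\]
On $B(c,c)$ we have $|x|\le2cv_1\le R$. Also $|(t,u)|\le2|x|/(CR)$ for all $x$. So, for any $\delta>0$, by taking $R$ large we can arrange that:
\begin{itemize}
\item[(a)] all bodies containing $B(\delta,\delta)$ are good,
\item[(b)] all periods satisfy $t=u_1=0$,
\item[(c)] the vector $v=(1,0)$ returns $B(c,c)$.
\end{itemize}
Each body used below contains a cube about $0$ whose radius is bounded below in terms of $C$ and $d$ alone. We take $\delta$ smaller than all of these bounds, so that all of these bodies are good.

\subsection{Rows}
Let $n=\lceil2C/\eps\rceil$, and let $U\subseteq[-c,c]^{d-1}$ be a cube of radius $r\ge c\lambda^{n+1}$. By (b), $v$ is not a period. Lemma \ref{lem.Repel}, applied to $B(1,r/C)$, shows that $D_v$ meets $[0,2C]\times U$. Let $\tau(U)$ be the least $t>0$ for which $D_v$ meets $\{t\}\times U$. By (c),
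\[c<\tau(U)\le2C.\]
Apply Lemma \ref{lem.Select} to $\tau/\eps$, with ratio $\lambda$. This gives a cube $U_1\subseteq[-c,c]^{d-1}$ of radius $r_1\ge c\lambda^n$ such that, with $\rho=\lambda r_1$,
\begin{equation}\label{eqn.Marker}
\tau(U_1)\le\tau(U)<\tau(U_1)+\eps\quad\text{for all cubes }U\subseteq U_1\text{ of radius }\rho.
\end{equation}
Let $U_1'$ be the cube concentric with $U_1$ of radius $r_1/2$, and define
\[\row(u)=(0,u)+B(M,4\rho).\]
Apply Lemma \ref{lem.Color} with $\Omega=B(M,4\rho)$ and $\theta=c/M$, and give $u$ the color of $(0,u)$. There are at most $J$ colors. The point of the next lemma is that its horizontal error $\eps$ is very small in terms of $J$.

\begin{lemma}\label{lem.Rows}
If $u,u'\in U_1'$ have the same color, then $\row(u)$ is returned by a vector in $(0,u'-u)+B(\eps,c\rho)$.
\end{lemma}
\begin{proof}
Since $M\ge4$, the row is returned by some $g=(a,b)$ in $(0,u'-u)+B(c,c\rho)$. The cubes $U=Q(u,\rho)$ and $U+b$ both lie in $U_1$. By \eqref{eqn.Transport}, a point $x\in[-M,M-1]\times U$ lies in $D_v$ if and only if $x+g$ does.

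A point of $D_v$ in $\{\tau(U)\}\times U$ is moved by $g$ to a point with positive first coordinate. Hence $\tau(U+b)\le\tau(U)+a$. A point of $D_v$ in $\{\tau(U+b)\}\times(U+b)$ is moved by $-g$ into $(0,2C+c]\times U$. Hence $\tau(U)\le\tau(U+b)-a$. Therefore $a=\tau(U+b)-\tau(U)$, and \eqref{eqn.Marker} gives $|a|<\eps$.
\end{proof}

Apply Lemma \ref{lem.Select} to $U_1'$, with ratio $1/K$, and with $f(U)$ the number of colors missing from $U$. We obtain a cube $U_2\subseteq U_1'$ of radius $K\sigma\ge K^{-J}r_1/2$ such that
\begin{equation}\label{eqn.Colors}
\text{each subcube of $U_2$ of radius $\sigma$ contains all colors present in $U_2$.}
\end{equation}
By the choice of $\lambda$, we have $\rho\le\sigma/K$.

\subsection{Extending almost vertical returns}
Choose one point $w_i\in U_2$ of each color present in $U_2$. Say that an ordered pair $(i,j)$ is {\bf linked over} an interval $I\subseteq[-1,1]$ if some vector in
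\[(0,w_j-w_i)+B(3\eps,2c\rho)\]
returns $I\times Q(w_i,2\rho)$. At most $J^2$ pairs are linked over $I$, and they remain linked over any subinterval. Apply Lemma \ref{lem.Select} to the number of linked pairs, with ratio $1/K$. We obtain an interval $I\subseteq[-1,1]$ of radius $Kh\ge K^{-J^2}$ such that any pair linked over a subinterval of radius $h$ is linked over $I$. By the choice of $\eps$, we have $\eps\le ch$.

\begin{lemma}\label{lem.Extend}
Let $p=(t,u)$ and $g=(a,b)$, where $[t-4h,t+4h]\subseteq I$, both $u$ and $u+b$ lie in $U_2$, and $|a|\le\eps$. If $g$ returns $p+B(2h,3\rho)$, then it returns $p+B(3h,\rho)$.
\end{lemma}
\begin{proof}
Let $w_i$ and $w_j$ have the colors of $u$ and $u+b$. By Lemma \ref{lem.Rows} there are vectors
\[g_1\in(0,u-w_i)+B(\eps,c\rho),\qquad g_2\in(0,u+b-w_j)+B(\eps,c\rho)\]
which return $\row(w_i)$ and $\row(w_j)$, respectively. Put
\[g'=g_1+g-g_2\in(0,w_j-w_i)+B(3\eps,2c\rho),\qquad Z=I\times Q(w_i,2\rho).\]
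Then $Z\subseteq\row(w_i)$ and $Z+g'\subseteq\row(w_j)$. Since $g'+g_2=g_1+g$, two applications of \eqref{eqn.Rule} show that, for any $A\subseteq Z$,
\begin{equation}\label{eqn.Conj}
g'\text{ returns }A\quad\text{if and only if}\quad g\text{ returns }A+g_1.
\end{equation}

Take $A=(t,w_i)+B(h,2\rho)$. Then $A+g_1\subseteq p+B(2h,3\rho)$, so $g'$ returns $A$. Thus $(i,j)$ is linked over $[t-h,t+h]$, and hence over $I$. Let $g''$ be a vector which links this pair over $I$, so that $g''$ returns $Z$. The difference $g'-g''$ returns $A+g''$, and it lies in
\[B(6\eps,4c\rho)\subseteq C^{-1}B(h,2\rho).\]
By Lemma \ref{lem.Repel} it is a period. Therefore $g'$ returns $Z$. By \eqref{eqn.Conj}, $g$ returns $Z+g_1$, which contains $p+B(3h,\rho)$.
\end{proof}

\subsection{A slanted slab}
Move the origin to the center of $I\times U_2$, divide $t$ by $h$, and divide $u$ by $\sigma$. The box $I\times U_2$ becomes $[-K,K]^d$, and (b) still holds. We continue to write $\eps$ and $\rho$ for the rescaled quantities, so that now
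\[\eps\le1,\qquad\rho\le1/K.\]
Let
\[S=\left\{(t,u)\in[-N,N]^d:|t-u_1|\le10\right\}.\]
Apply Lemma \ref{lem.Color} to $S$, with $\theta=1/(20C)$. Two of the points $(i,0)$, $0\le i\le J'$, have the same color. So there are integers $0\le i\le J'$ and $1\le j\le J'$, and a vector
\[z\in(j,0)+\frac1{20C}S,\]
which returns $(i,0)+S$. The linear form $t-u_1$ is at least $1/2$ at $z$, so by (b) the vector $z$ is not a period. Also
\[|z|\le J'+\frac N{20C}\le\frac N{4C}.\]
We will show that $z$ returns a cube of radius $N/4$. This contradicts Lemma \ref{lem.Repel} and so completes the proof.

Move the origin to $(i,0)$, so that $z$ returns $S$. Since $K=4N$ and $J'+4\le N$, Lemma \ref{lem.Rows} with \eqref{eqn.Colors}, and Lemma \ref{lem.Extend}, give the following statements.
\begin{itemize}
\item[(P1)] For $u,u'\in[-3N,3N]^{d-1}$, there is a vector $g=(a,b)$, with $|a|\le\eps$ and $|u+b-u'|\le2$, which returns $[-3N,3N]\times Q(u,4\rho)$.
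\item[(P2)] Suppose that $g=(a,b)$ with $|a|\le\eps$, and that $p,p+g\in[-3N,3N]^d$. If $g$ returns $p+B(2,3\rho)$, then it returns $p+B(3,\rho)$.
\end{itemize}

Fix $u^0\in[-N/4,N/4]^{d-1}$, and put $p^0=(u_1^0,u^0)$. For $0\le n\le N/2$ let
\[X_n=p^0+B(n+2,\,1-3n\rho),\]
noting that $3n\rho\le3/8$. We prove by induction that $z$ returns $X_n$. This is true for $n=0$, because $X_0\subseteq S$.

Suppose that it is true for some $n<N/2$. Take any point
\[p=(t,u)\in p^0+B(n,\,1-3(n+1)\rho),\]
and put
\[A=p+B(2,3\rho),\qquad A'=p+B(3,\rho).\]
Then $|p|\le3N/4$ and $A\subseteq X_n$. Let $g$ be given by (P1), with $u'=(t,0,\ldots,0)$. It returns $A\cup A'$, and since $N\ge 16$,
\[(A\cup A')+g\subseteq(t,u')+B(4,3)\subseteq S.\]
As $z$ returns $S$, it follows from \eqref{eqn.Rule} that $g+z$ returns both $A$ and $A'$.

Now $z$ and $g+z$ both return $A$, so $g$ returns $A+z$. By (P2), applied at $p+z$, it also returns $A'+z$. Since $g+z$ returns $A'$, a last application of \eqref{eqn.Rule} shows that $z$ returns $A'$. As $p$ varies, the sets $A'$ cover $X_{n+1}$, which finishes the induction.

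The set $X_{N/2}$ contains $[-N/4,N/4]\times\{u^0\}$, and $u^0$ was arbitrary. Hence $z$ returns $[-N/4,N/4]^d$, as required.

\section{Proof of Theorem \ref{thm.Boxes}}\label{sec.Boxes}
As in \cite{J,HKW,KW}, we study patches through the way in which translates of $\partial\mc W$ cut up the window. In this section $B(w,\eta)$ denotes an open ball in the sup norm. In the first two subsections we assume that $Y$ is LR with respect to $\mc R_d$.

\subsection{The codimension is one}
Suppose that $m=k-d\ge2$. Take coordinates $(x,s)$ and a convex function $f$ as in the definition of a tame point. Consider open balls $O\subseteq\R^{m-1}$ over which the graph of $f$ stays in the neighborhood where it describes $\mc W$. For each of them put
\[T(O)=\left\{(a,b)\in\R^{m-1}\times\R:\partial_af\text{ exists and equals }b\text{ throughout }O\right\}.\]
This is a subspace which does not contain $(0,1)$, and it can only grow as $O$ shrinks. Fix $O$ so that $T=T(O)$ has maximal dimension.

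We claim that, if $(a,b)\notin T$, then the relatively closed set
\begin{equation}\label{eqn.Nowhere}
\{x\in O\cap(O-a):f(x+a)-f(x)=b\}
\end{equation}
has empty interior. This is clear if $a=0$. Otherwise, suppose that it contains an open ball $O'$. For $x\in O'$ the one-sided derivatives of $f$ in the direction $a$ agree at $x$ and at $x+a$. By convexity, $f$ is affine along the segment joining these points, with $\partial_af=b$. Hence $(a,b)\in T(O')=T$, a contradiction.

Let $G=\{\gamma\in\Gamma:\gamma^*\in T\}$, and let $V\subseteq\R^d\times T$ be its real span. The image of $\Gamma$ in $\R^k/V$ is discrete. If $V$ contained $\R^d\times\{0\}$, then this image would also be dense, and $\R^k/V$ is non-trivial. So we may fix an index $i\le d$ with
\begin{equation}\label{eqn.Axis}
(e_i,0)\notin V.
\end{equation}

Let $p$ be the point of the graph above the center of $O$, and let $w_0=(x_0,s_0)$ be an interior point of $\mc W$. Choose $\eta>0$ so that $B(w_0,\eta)\subseteq\mc W$, and so that $B(p,3\eta)$ lies over $O$ and in the neighborhood where $f$ describes $\mc W$. For points of $\Gamma^*\cap B(p,3\eta)$, membership of $\mc W$ is decided by the sign of
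\[F(x,s)=s-f(x).\]
Points of $B(p,3\eta)$ which differ by an element of $T$ have the same value of $F$.

For $\gamma^*=(a,b)$ put $c_\gamma(x)=f(x+a)-b$, so that $F((x,s)+\gamma^*)=s-c_\gamma(x)$. By continuity there is an $\eta'\in(0,\eta)$ such that, with $U=B(p-w_0,\eta')$,
\[(x,c_\gamma(x))\in B(w_0,\eta)\quad\text{whenever}\quad\gamma^*\in U,~x\in B(x_0,\eta').\]
Choose an integer $R_1$ large enough for Lemma \ref{lem.Locate} to hold with this $\eta$, and such that all cubes of radius $R_1$ meet $Y(U)$. For a box $\Omega\supseteq[-R_1,R_1]^d$, let $n(\Omega)$ be the number of cosets of $G$ in $\Gamma$ which meet $\Omega\times U$.

\begin{lemma}\label{lem.Cuts}
For each non-empty open set $X\subseteq B(x_0,\eta')$, there are $n(\Omega)+1$ distinct patches of shape $\Omega$ which occur at points $y$ with $y^*\in X\times\R$. They can be chosen so that any two points of $Y$ which carry different ones of these patches have lifts in different cosets of $G$.
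\end{lemma}
\begin{proof}
Let $n=n(\Omega)$, and choose representatives $\gamma_1,\ldots,\gamma_n\in\Omega\times U$ of the cosets. By the claim about \eqref{eqn.Nowhere}, there is an $x\in X$ for which the numbers $c_{\gamma_j}(x)$ are distinct. They divide the vertical segment of $B(w_0,\eta)$ over $x$ into $n+1$ open intervals. On these intervals the vector of signs of
\[F(w+\gamma_1^*),\ldots,F(w+\gamma_n^*)\]
takes $n+1$ different values, with no zero entries. By density, these values are also taken at points $w=y_0^*,\ldots,y_n^*$ of $B(w_0,\eta)\cap(X\times\R)$, with $y_j\in Y$.

If $y$ has the same patch as $y_j$, then $y^*\in B(w_0,2\eta)$ by Lemma \ref{lem.Locate}. So all of the points $y^*+\gamma_l^*$ lie in $B(p,3\eta)$, and $y^*$ has the same sign vector as $y_j^*$. Points of $B(w_0,2\eta)$ with different sign vectors cannot differ by an element of $T$. This proves both assertions.
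\end{proof}

For large $N\in\N$, let $\Omega_N\in\mc R_d$ be the box centered at $0$ with radius $N$ in the direction $e_i$ and radius $R_1$ in the other directions. The set $\Omega_N\times U$ contains $\gg N$ points of $\Gamma$. By \eqref{eqn.Axis}, it contains boundedly many points from each coset of $G$. Thus $n(\Omega_N)\gg N$.

By hypothesis, the patches supplied by Lemma \ref{lem.Cuts} all occur in a cube about $0$ of radius $\ll N^{1/d}$. It follows that, for all large $R$, the lifts of the points of $Y\cap[-R,R]^d$ meet $\gg R^d$ cosets of $G$. Now $\mc W$ is covered by finitely many sets $U-\kappa^*$, with $\kappa\in\Gamma$. By the pigeonhole principle and translation by one of these $\kappa$, there is a $c_0>0$ such that
\[n([-R,R]^d)\ge c_0R^d\quad\text{for all large }R.\]

Since $m\ge2$, for any $q\in\N$ we can find $q$ non-empty open subsets of $B(x_0,\eta')$ at positive distances from each other. Apply Lemma \ref{lem.Cuts} to each of them, with $\Omega=[-R,R]^d$. For large $R$, Lemma \ref{lem.Locate} shows that patches obtained from different subsets are distinct. So there are at least $qc_0R^d$ patches of this shape. But all of them occur in one ball of volume $\ll R^d$, so their number is $\ll R^d$, with a constant independent of $q$. This contradiction proves that $m=1$.

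\subsection{The Diophantine conditions are necessary}
Let $a$ and $b$ be tame points of $\partial\mc W$, possibly equal. We show that
\begin{equation}\label{eqn.Goal}
H(\gamma)|\xi|\gg1\quad\text{whenever}\quad\xi=\gamma^*+a-b\ne0.
\end{equation}
Taking $a=b$ and using aperiodicity gives \eqref{eqn.Hom}. For a union of intervals as in the theorem, all boundary points are tame, and we obtain \eqref{eqn.Inhom}.

Fix $\kappa\in\Gamma$ such that $w_0=a-\kappa^*$ is interior to $\mc W$. Choose $\eta\in(0,1/4)$ so that $B(w_0,\eta)\subseteq\mc W$, and so that $\mc W$ agrees with a half-line on each of $B(a,3\eta)$ and $B(b,3\eta)$. Let $R$ be given by Lemma \ref{lem.Locate}. We may assume that $|\xi|<\eta$.

Let $I$ be the open interval between $w_0$ and $w_0-\xi$, and choose $y\in Y(I)$. There is a box $\Omega\in\mc R_d$ with $|\Omega|\ll H(\gamma)$ which contains $[-R,R]^d$, $\overline\kappa$, and $\overline\kappa+\og$. If $P(y',\Omega)=P(y,\Omega)$, then $y'^*\in B(w_0,2\eta)$. Membership of $y'+\overline\kappa$ in $Y$ then determines on which side of $w_0$ the point $y'^*$ lies. Membership of $y'+\overline\kappa+\og$ determines on which side of $w_0-\xi$ it lies. Hence $y'^*\in I$.

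Thus $Y(I)$ meets every ball of a certain volume $\ll H(\gamma)$. The same is true of its translates $Y(I+\beta^*)$, for $\beta\in\Gamma$. By density, $\gg1/|\xi|$ of the intervals $I+\beta^*$ can be placed disjointly in $[0,1]$. So a ball of volume $\ll H(\gamma)$ contains $\gg1/|\xi|$ points of the uniformly discrete set $Y([0,1])$. This proves \eqref{eqn.Goal}.

\subsection{Sufficiency}
Suppose that $m=1$, that $\mc W$ is a union of intervals as in the theorem, and that the infimum in \eqref{eqn.Inhom} equals $c>0$. Let $\Omega\in\mc R_d$, and consider the points
\[a-\gamma^*,\qquad a\in\partial\mc W,\quad\og\in\Omega.\]
They include $\partial\mc W$, and none lies in $\Gamma^*$. If $\og,\overline{\gamma'}\in\Omega$, then $H(\gamma-\gamma')\le2^d|\Omega|$. So distinct points of this set are at least $c/(2^d|\Omega|)$ apart. The patch $P(y,\Omega)$ depends only on the complementary interval which contains $y^*$. Hence each patch occurs at all points of $Y(I)$, for some open interval $I\subseteq\mc W$ of length at least $c/(2^d|\Omega|)$.

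Let $Q$ be an aligned box centered at $0$ with all sides at least $2$. If $\og\in Q$, then $H(\gamma)\le|Q|$. By the case $a=b$ of \eqref{eqn.Inhom} and aperiodicity, the body
\[Q\times\left[-\frac c{2|Q|},\frac c{2|Q|}\right]\]
contains no non-zero point of $\Gamma$. Its volume is $c$, so Lemma \ref{lem.Cover} applies with a constant $\mu$ independent of $Q$.

Any aligned box $\Delta$ with sides at least $2\mu$ is a translate of $\mu Q$ for some such $Q$. Therefore $\Delta$ meets $Y(I)$ for every interval $I$ of length greater than $c\mu/|Q|=c\mu^{d+1}/|\Delta|$. If $|\Delta|>2^d\mu^{d+1}|\Omega|$, then all patches of shape $\Omega$ occur in $\Delta$. Taking $\Delta$ to be a cube, or a translate of a dilate of $\Omega$, gives LR and $\LRO$ with respect to $\mc R_d$. This completes the proof.

\section{Proofs of Corollaries \ref{cor.LC} and \ref{cor.Fields}}\label{sec.Cors}
First note that, for fixed $\kappa\in\Gamma$, we have $H(\gamma\pm\kappa)\asymp H(\gamma)$. So if $\mc W$ is a single interval whose length lies in $\Gamma^*$, then \eqref{eqn.Hom} implies \eqref{eqn.Inhom}.

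In the setting of Corollary \ref{cor.LC}, Theorem \ref{thm.Boxes} gives $k=d+1$. Let $\gamma$ correspond to $(n,n_k)\in\Z^d\times\Z$. Then $\gamma^*$ is a fixed non-zero multiple of $n_k-L(n)$, and $\og=n+O(|\gamma^*|)$. Only lattice points with $|\gamma^*|\le1$ matter in \eqref{eqn.Hom}, and for them
\[H(\gamma)\asymp(1+|n_1|)\cdots(1+|n_d|).\]
By Lemma \ref{lem.Mahler}, conditions \eqref{eqn.Hom} and \eqref{eqn.LC} are therefore equivalent.

Conversely, if \eqref{eqn.LC} holds, then $1,\alpha_1,\ldots,\alpha_d$ are rationally independent. So $\Gamma^*$ is dense and $\gamma\mapsto\gamma^*$ is injective. Choose the direction of projection so that $\gamma\mapsto\og$ is injective, and take as window an interval in regular position with length in $\Gamma^*$. Theorem \ref{thm.Boxes} then gives an example, as in \cite{HKW}.

For Corollary \ref{cor.Fields}, let $\Gamma$ be the image of $\mc O$ under $(\sigma_1,\ldots,\sigma_{d+1})$. Both projections are injective on $\Gamma$, and $\Gamma^*$ is dense because it has rank at least $2$. Hence $Y$ is an aperiodic cut and project set, and the length of its window is $1\in\Gamma^*$. If $\gamma$ is the image of $x\ne0$, then
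\[H(\gamma)|\gamma^*|\ge|\sigma_1(x)\cdots\sigma_{d+1}(x)|\ge1.\]
So \eqref{eqn.Hom} holds, and Theorem \ref{thm.Boxes} applies.

\section{Two open problems}\label{sec.Open}
Shapes in $\mc C_d'$ have diameter $\ll|\Omega|$. So, in any LR set, their patches occur in all balls of some volume $\ll|\Omega|^d$. For an LR set which is not an ideal crystal this cannot be improved to $o(|\Omega|^d)$. Indeed the vectors $v$ in Section \ref{sec.LR} can then be taken of norm $\ll R$, and the same proof applies with tubes of length $\asymp R$. For general Delone sets there is a gap.

\begin{problem}
What is the largest exponent which can replace $\sqrt d$ in Theorem \ref{thm.LR}? By the above it lies between $\sqrt d$ and $d$.
\end{problem}

Theorems \ref{thm.LR} and \ref{thm.LRO} make no assumption on the Delone set, but Theorem \ref{thm.Boxes} does. Our proof of it says nothing about windows whose boundaries are everywhere fractal, or about sets which do not come from Euclidean cut and project schemes. Corollary \ref{cor.Fields} shows that any general link with the Littlewood conjecture must involve an alignment between the boxes and a lattice. This suggests the following question, which we have not been able to answer.

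\begin{problem}
Is there an aperiodic Delone set $Y\subseteq\Z^2$ which is $\mathrm{LR}$ with respect to $\mc R_2$? Would its existence imply that the Littlewood conjecture, or one of its $p$-adic variants, is false?
\end{problem}

\end{document}
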